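\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sl}{\mathbb{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Tiling by similar boxes: Galois conjugates and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dissections of a box into finitely many boxes similar to a given one.
We prove that if a cube has such a dissection, then the side ratios of the tile
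are algebraic and their conjugates satisfy a quadratic inequality. This extends
the necessary condition of Freiling--Rinne and Laczkovich--Szekeres from the
plane to every dimension. In dimension three the condition is sufficient when the
ratios lie in a quadratic field. It is sufficient for all boxes if the tiles may
be cut into smaller boxes. In each dimension $d\ge3$ we also describe all tilings
of boxes by almost every tile. Sufficiency for uncut tiles of degree greater than
two remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

This work takes the theory of tilings by similar rectangles into space. We say
that a box $B$ \emph{tiles} a box $R$ if $R$ can be dissected into finitely many
boxes similar to $B$. The tiles may have different sizes and may be rotated.
There are two basic problems:
\begin{itemize}
\item find all boxes that tile a cube;
\item find all boxes tiled by a given box.
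\end{itemize}

In the plane both were solved in the 1990s. There a tiling is an electrical
network, and each tile contributes one unknown and one equation. In space each
tile contributes two equations, and the network model is lost. We replace it by
a conserved quadratic form of signature $(1,d-1)$. The results are:
\begin{itemize}
\item a necessary condition for tiling a cube in any dimension, which in
particular excludes transcendental side ratios (Theorem~\ref{th-necessary});
\item a solution of the second problem for almost every box in each dimension
$d\ge 3$ (Theorem~\ref{th-generic});
\item a solution of the first problem in dimension $3$ for quadratic
irrationalities (Theorem~\ref{th-quadratic}), and for all boxes if the tiles may
be cut (Theorem~\ref{th-cut}).
\end{itemize}

\subsection{Quick start}\label{ssec-quick}

Here are two small cases of Theorem~\ref{th-quadratic}. Put $t=1+\sqrt2$. It is
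known that the rectangle $1\times t$ does not tile a square. Nevertheless
\emph{the box $1\times1\times t$ tiles a cube}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.75]
\draw (0,0) rectangle (5,5);
\draw (0,1.6)--(3.4,1.6) (3.4,0)--(3.4,3.4) (1.6,3.4)--(5,3.4) (1.6,1.6)--(1.6,5);
\node at (1.7,0.8) {\footnotesize bottom};
\node at (4.2,1.7) {\footnotesize right};
\node at (3.3,4.2) {\footnotesize top};
\node at (0.8,3.3) {\footnotesize left};
\node at (2.5,2.5) {\footnotesize center};
\node[below] at (1.6,0) {\footnotesize $X_1$};
\node[below] at (3.4,0) {\footnotesize $X_2$};
\node[below] at (5,0) {\footnotesize $X$};
\node[left] at (0,1.6) {\footnotesize $Y_1$};
\node[left] at (0,3.4) {\footnotesize $Y_2$};
\node[left] at (0,5) {\footnotesize $Y$};
\end{tikzpicture}
\caption{A pinwheel}\label{fig-pinwheel}
\end{figure}

Arrange four rectangles $t\times2$ around a square of side $t-2=1/t$ as in
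Figure~\ref{fig-pinwheel}, and give the picture thickness $1$. Each of the four
arms consists of two copies of our box. The center
$\frac1t\times\frac1t\times1$ is similar to our box. So $9$ tiles form a slab
$(3+\sqrt2)\times(3+\sqrt2)\times1$. Shrink it to
$1\times1\times\frac{3-\sqrt2}{7}$. Seven such slabs and one more tile
$1\times1\times t$ form a column $1\times1\times4$, and sixteen columns form a
cube.

In contrast, \emph{the box $1\times1\times\sqrt2$ does not tile a cube}. In a
tiling of the unit cube all lengths would lie in $\Q(\sqrt2)$
(Lemma~\ref{l-sizes}). Write $(p+q\sqrt2)'=p-q\sqrt2$ and assign to a box
$a\times b\times c$ the number
$$a'b'c+a'bc'+ab'c'.$$
This number is additive under dissections. It equals $3$ for the cube, and
$-\sqrt2\,\lambda(\lambda')^2<0$ for each tile
$\lambda\times\lambda\times\lambda\sqrt2$.

\subsection{Background}

In 1903 M.~Dehn \cite{Dehn} proved that a rectangle tiled by squares has a
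rational side ratio. In 1940 R.~Brooks, C.~Smith, A.~Stone, and W.~Tutte
\cite{BSST} explained this through Kirchhoff's laws. The proof by additive
functions of the sides, which we build on, can be found in H.~Hadwiger's book
\cite{Hadwiger}. For Dehn's theorem in higher dimensions see \cite{Pokrovskii}.

In the 1990s C.~Freiling and D.~Rinne \cite{FR} and, independently,
M.~Laczkovich and G.~Szekeres \cite{LS} proved that a rectangle $1\times c$ tiles
a square if and only if $c$ is algebraic and all its conjugates have positive real
part. C.~Freiling, M.~Laczkovich, and D.~Rinne \cite{FLR} then found all
rectangles tiled by $1\times c$. Their ratios are the values at $c$ of the odd
rational functions over $\Q$ that map the right half-plane into itself. The
general problem of tiling by given shapes was posed in \cite{FLR} and by
K.~Keating and J.~King \cite{KK}, who solved its signed version. Planar tilings
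with quadratic irrational ratios are studied in \cite{Sharov}.

In 2011 M.~Prasolov and M.~Skopenkov \cite{PS} derived the planar criterion from
energy dissipation in alternating-current circuits. For $d=2$ our
inequality~\eqref{eq-admissible} is their positivity condition. As far as we know,
neither the algebraicity of the ratios nor a condition on their conjugates has been
established for $d\ge3$.

\subsection{Main idea}

Our obstructions are obtained in three steps.
\begin{enumerate}
\item Assign to a box the tensor product of its sides over $\Q$. This tensor is
additive under dissections.
\item Apply a $\Q$-linear function to two of the factors, keep the other factors
as they are, and sum over all pairs. The result does not change when a tile is
rotated.
\item Use that the resulting quadratic form has just one positive square.
\end{enumerate}
The signature bounds the number of independent lengths in a tiling. This gives
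both algebraicity and rigidity. The sign of the form on a field embedding gives
the condition on conjugates. To construct tilings, we move the conjugates along
hyperbolas by means of nested pinwheels. Table~\ref{tab-compare} compares the
outcome with the planar theory.

\begin{table}[htb]
\centering
\caption{Plane and space}\label{tab-compare}
\begin{tabular}{lll}
\toprule
& \textbf{Plane} & \textbf{Space}\\
\midrule
conjugates lie in & a half-plane & a complex ball\\
tilings by a generic tile & many & only parallel ones\\
basic construction & continued fraction & nested pinwheels\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Statements}\label{ssec-statements}

\begin{definition}\label{def-main}
A \emph{box} is a rectangular parallelepiped in $\R^d$, $d\ge2$. The notation
$a_1\times\dots\times a_d$ means a box whose side of length $a_i$ is parallel to
the $i$-th axis. A \emph{tiling} is a decomposition into finitely many boxes with
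disjoint interiors.

Let $B=x_1\times\dots\times x_d$. The \emph{ratio field} $K\subset\R$ is generated
over $\Q$ by the numbers $x_i/x_j$. Rescale $B$ so that all $x_i$ lie in $K$. For
a field embedding $\sigma\colon K\to\C$ put
$$\xi^\sigma:=\left(\frac{\sigma(x_1)}{x_1},\dots,\frac{\sigma(x_d)}{x_d}\right).$$
The box $B$ is \emph{admissible} if $[K:\Q]<\infty$ and for each $\sigma$
\begin{equation}\label{eq-admissible}
|\xi^\sigma_1+\dots+\xi^\sigma_d|^2>|\xi^\sigma_1|^2+\dots+|\xi^\sigma_d|^2 .
\end{equation}
\end{definition}

Another rescaling multiplies $\xi^\sigma$ by a nonzero number, so the condition
depends only on the shape of $B$. For $B=1\times c$ it says that
$\operatorname{Re}\sigma(c)>0$.

\begin{theorem}[Necessary condition]\label{th-necessary}
If a box $B$ tiles a cube, then $B$ is admissible. Moreover, each such tiling has
at least $[K:\Q]$ tiles.
\end{theorem}

A generic rectangle $1\times c$ tiles many others, for instance
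$1\times(c+1/c)$. Nothing similar happens in higher dimensions.

\begin{theorem}[Rigidity]\label{th-generic}
Let $d\ge3$, and let the ratios $x_1/x_d,\dots,x_{d-1}/x_d$ be algebraically
independent over $\Q$. Then $B$ tiles a box $R$ if and only if $R$ is similar to
$r_1x_1\times\dots\times r_dx_d$ for some positive rationals $r_i$. In each such
tiling all tiles are homothetic to each other, with rational ratios.
\end{theorem}

The hypothesis holds for Lebesgue-almost every box. The next result shows that in
dimension $3$ additive invariants give no obstruction beyond admissibility.

\begin{definition}
A box $B$ \emph{tiles a cube after cutting} if there are finitely many
axis-parallel boxes similar to $B$ that can be cut into boxes whose translates tile
the unit cube.
\end{definition}

\begin{theorem}[Criterion for cut tiles]\label{th-cut}
A $3$-dimensional box tiles a cube after cutting if and only if it is admissible.
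\end{theorem}

\subsection{Summit}\label{ssec-summit}

Our last main result is a criterion for genuine tilings.

\begin{theorem}[Criterion for quadratic irrationalities]\label{th-quadratic}
Let $x,y,z>0$ lie in a real quadratic field with conjugation $a\mapsto a'$. Then
the box $x\times y\times z$ tiles a cube if and only if
\begin{equation}\label{eq-quadratic}
x'y'z+x'yz'+xy'z'>0 .
\end{equation}
\end{theorem}

Inequality~\eqref{eq-quadratic} is~\eqref{eq-admissible} for the conjugation. So
for these boxes admissibility is both necessary and sufficient.

\subsection{Limitations}

We do not obtain a complete list of the boxes that tile a cube. For $d=3$ the
undecided boxes are the admissible ones with $[K:\Q]\ge3$. We do not know whether
any of them tiles a cube, and Theorem~\ref{th-cut} shows that the additive
invariants of \S\ref{ssec-identities} cannot decide this.

For $d\ge4$ admissibility is not sufficient, even for quadratic irrationalities;
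see \S\ref{ssec-higher}. Theorem~\ref{th-generic} is false for some special
transcendental boxes; see Remark~\ref{rem-special}. We give no upper bound for the
number of tiles in Theorem~\ref{th-quadratic}.

\subsection{Overview}

Section~\ref{sec-examples} applies the results to particular boxes.
Section~\ref{sec-general} states two more general obstructions, from which
Theorems~\ref{th-necessary} and~\ref{th-generic} are deduced. The proofs are
collected in Section~\ref{sec-proofs}; they use none of the cited results.
Section~\ref{sec-open} lists the remaining questions.

\section{Examples}\label{sec-examples}

\subsection{Boxes with a square base}

\begin{corollary}\label{cor-square}
If $1\times1\times t$ tiles a cube, then $t$ is algebraic and each conjugate of
$t$ has real part greater than $-t/2$. For $t=a+b\sqrt D>0$ with $a,b\in\Q$ and a
nonsquare positive integer $D$, the box tiles a cube if and only if $b\sqrt D<3a$.
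\end{corollary}

Thus $t=1+2\sqrt2$ works, while $t=1+3\sqrt2$ and $t=\pi$ do not. In the plane the
corresponding inequality is $b\sqrt D<a$.

\subsection{Boxes with incommensurable sides}

\begin{corollary}\label{cor-three}
The box $1\times(1+\sqrt2)\times(3+\sqrt2)$ tiles a cube. The boxes
$1\times(1+\sqrt2)\times(2+\sqrt2)$ and $1\times\sqrt[3]2\times\sqrt[3]4$ do not.
\end{corollary}

\begin{remark}\label{rem-special}
For any $t>0$ the box $1\times t\times t^2$ tiles $1\times t\times(t^2+1/t)$ with
two tiles. So in Theorem~\ref{th-generic} it is not enough to assume that the
sides are linearly independent and some ratio is transcendental.
\end{remark}

\subsection{A given number of tiles}

\begin{corollary}\label{cor-finite}
For each $d$ and $N$, there are only finitely many boxes, up to similarity, that
tile the $d$-dimensional cube with $N$ tiles.
\end{corollary}

\section{Generalizations}\label{sec-general}

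\subsection{Arbitrary targets}

For $\Q$-subspaces $\Lambda,W\subset\R$, let $\Lambda W$ be the $\Q$-span of the
products of their elements.

\begin{theorem}[Dimension inequality]\label{th-dimension}
Let a box $R$ be tiled by boxes similar to $B$, with similarity ratios
$\lambda_1,\dots,\lambda_N$. Let $\Lambda$, $W$, $W'$ be the $\Q$-spans of these
ratios, of the sides of $B$, and of the sides of $R$ respectively. Then
$$\dim_\Q \Lambda W\le\dim_\Q\Lambda+\dim_\Q W'-1 .$$
\end{theorem}

\subsection{Higher dimensions}\label{ssec-higher}

\begin{proposition}[Permanent inequalities]\label{prop-permanent}
Let $B$ tile a cube, let $2k\le d$, and let $\sigma_1,\dots,\sigma_k\colon K\to\C$
be embeddings. Form the $d\times d$ matrix with the rows
$\xi^{\sigma_1},\overline{\xi^{\sigma_1}},\dots,
\xi^{\sigma_k},\overline{\xi^{\sigma_k}}$ and $d-2k$ rows of ones. Then its
permanent is positive.
\end{proposition}

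For $k=1$ this is~\eqref{eq-admissible}. For $d\ge4$ it gives more. Take
$B=1\times1\times1\times(1+\sqrt2)$. For the conjugation we have
$\xi=(1,1,1,\tau)$ with $\tau=2\sqrt2-3$. The two sides of~\eqref{eq-admissible}
differ by $6+6\tau>0$, so $B$ is admissible. But for $k=2$ the permanent equals
$24\tau<0$, so $B$ does not tile a cube.

\section{Proofs}\label{sec-proofs}

\subsection{Identities}\label{ssec-identities}

The lemmas of this subsection are standard; cf.\ \cite{Hadwiger,FR,Eppstein}. We
include the short proofs.

\begin{lemma}\label{l-parallel}
In a tiling of an axis-parallel box by boxes, all tiles are axis-parallel.
\end{lemma}

\begin{proof}
Suppose that the union $U$ of the other tiles is nonempty. Its complement in the
big box is made of axis-parallel boxes, so $U$ is a union of cells of a rectangular
grid. Near its lexicographically smallest point $v$, the set $U$ coincides with a
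coordinate orthant. A tile of $U$ containing $v$ has a vertex at $v$. Its solid
angle there equals that of the orthant. Hence it coincides with the orthant near
$v$ and is axis-parallel, a contradiction.
\end{proof}

For $R=a_1\times\dots\times a_d$ put
$[R]:=a_1\otimes\dots\otimes a_d\in\R\otimes_\Q\dots\otimes_\Q\R$.

\begin{lemma}[Additivity]\label{l-additive}
If $R$ is tiled by $T_1,\dots,T_N$, then
\begin{equation}\label{eq-tensor}
[R]=[T_1]+\dots+[T_N].
\end{equation}
The same holds if $T_1,\dots,T_N$ are axis-parallel and can be cut into boxes whose
translates tile $R$.
\end{lemma}

\begin{proof}
Extend all facets of the tiles to a grid. By multilinearity both sides
of~\eqref{eq-tensor} equal the sum of the tensors of the grid cells. For the second
assertion apply the first one to $R$ and to each $T_j$.
\end{proof}

Consequently $f_1(a_1)\cdots f_d(a_d)$ is additive for any $\Q$-linear functions
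$f_i\colon\R\to\C$. A function given on a $\Q$-subspace of $\R$ is extended to $\R$
arbitrarily. Below $T_j$ is an axis-parallel box similar to $B$ with ratio
$\lambda_j$. Its sides are $\lambda_jx_1,\dots,\lambda_jx_d$ in some order.

\begin{lemma}\label{l-sizes}
Let all $x_i$ lie in $K$, let the first side of $R$ equal $1$, and
let~\eqref{eq-tensor} hold. Then all $\lambda_j$ lie in $K$.
\end{lemma}

\begin{proof}
Otherwise there is a $K$-linear $f\colon\R\to\R$ with $f(1)=0$ and
$f(\lambda_j)\ne0$ for some $j$. Apply
$f\otimes f\otimes\id\otimes\dots\otimes\id$ to~\eqref{eq-tensor}. We get
$0=x_1\cdots x_d\sum_jf(\lambda_j)^2\lambda_j^{d-2}>0$.
\end{proof}

\begin{lemma}\label{l-cutting}
If axis-parallel boxes $R,T_1,\dots,T_N$ satisfy~\eqref{eq-tensor}, then the $T_j$
can be cut into boxes whose translates tile $R$.
\end{lemma}

\begin{proof}
Let $V\subset\R$ be the $\Q$-span of all the sides. Let
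$\ell\colon V\otimes\R\to\R$ extend the inclusion. The rays of the sides meet the
hyperplane $\ell=1$ in finitely many points. Take a simplex in this hyperplane
containing these points in its relative interior. Its vertices form a basis of
$V\otimes\R$ on which $\ell>0$ and in which all the sides have positive
coordinates. Both properties survive a small perturbation, so we may take the basis
in $V$. After division by an integer we get a basis $b_1,\dots,b_n>0$ of $V$ in
which all the sides have positive integer coordinates.

Now cut each box into bricks $b_{i_1}\times\dots\times b_{i_d}$. The number of
bricks of a given kind in a box is the corresponding coordinate of its tensor.
By~\eqref{eq-tensor}, $R$ and the collection of the $T_j$ consist of the same
bricks.
\end{proof}

\subsection{Generalizations}

Both proofs of this subsection use only~\eqref{eq-tensor}, so they also apply to
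tilings after cutting. For $u,v\in\C^d$ and a $\Q$-linear $f$ put
$$Q(u,v):=\sum_{i\ne k}u_iv_k=\Big(\sum_iu_i\Big)\Big(\sum_iv_i\Big)-\sum_iu_iv_i,
\qquad
u_f(a_1\times\dots\times a_d):=\Big(\frac{f(a_1)}{a_1},\dots,\frac{f(a_d)}{a_d}\Big).$$

\begin{proof}[Proof of Theorem~\ref{th-dimension}]
Put $V:=\Lambda W+W'$. The $\Q$-linear maps $f\colon V\to\R$ form a real vector
space of dimension $\dim_\Q V$. Impose two conditions on $f$:
\begin{itemize}
\item[(a)] $\sum_i f(\lambda x_i)/x_i=0$ for each $\lambda\in\Lambda$;
\item[(b)] there is $c\in\R$ such that $f(w)=cw$ for each $w\in W'$.
\end{itemize}
It suffices to check (a) on a basis of $\Lambda$, so it amounts to
$\dim_\Q\Lambda$ linear equations. Condition (b) amounts to $\dim_\Q W'-1$ linear
equations. It remains to show that (a) and (b) force $f=0$.

For a box $T=a_1\times\dots\times a_d$ the quantity
$$\Phi(T):=\vol(T)\,Q(u_f(T),u_f(T))=\sum_{i\ne k}f(a_i)f(a_k)\prod_{l\ne i,k}a_l$$
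depends linearly on $[T]$. Hence $\Phi(R)=\sum_j\Phi(T_j)$. By (a) the coordinates
of $u_f(T_j)$ sum to zero, so $\Phi(T_j)=-\vol(T_j)\|u_f(T_j)\|^2\le0$. By (b) we
have $\Phi(R)=d(d-1)c^2\vol(R)\ge0$. Therefore $c=0$ and $u_f(T_j)=0$ for all $j$.
The sides of $R$ and of the tiles span $V$, so $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-permanent}]
Take the unit cube and let all $x_i$ lie in $K$. By Lemma~\ref{l-sizes} all
$\lambda_j$ lie in $K$. Let $f_1,\dots,f_d$ be the functions
$\sigma_1,\bar\sigma_1,\dots,\sigma_k,\bar\sigma_k,\id,\dots,\id$. The sum
$\sum_\pi\prod_if_i(a_{\pi(i)})$ over all permutations $\pi$ depends linearly on
$[T]$. It equals $\vol(T)$ times the permanent of the matrix with the rows
$u_{f_i}(T)$.

Up to a permutation of coordinates,
$u_\sigma(T_j)=(\sigma(\lambda_j)/\lambda_j)\,\xi^\sigma$. Denote by $\Pi$ the
permanent in the statement. Then~\eqref{eq-tensor} gives
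$$d!=\Pi\cdot\sum_j\vol(T_j)\prod_{i=1}^k
\left|\frac{\sigma_i(\lambda_j)}{\lambda_j}\right|^2 ,$$
so $\Pi>0$.
\end{proof}

\subsection{Basic results}

\begin{proof}[Proof of Theorem~\ref{th-necessary}]
Assume $x_1=1$. For a cube we have $\dim W'=1$, so Theorem~\ref{th-dimension} gives
$\dim\Lambda W\le\dim\Lambda$. Since $\Lambda\subset\Lambda W$, the two spaces
coincide. Thus $x_i\Lambda\subset\Lambda$ for each $i$. Multiplication by
$\lambda_1$ embeds the ring $\Q[x_1,\dots,x_d]$ into $\Lambda$. Hence this ring is
finite-dimensional over $\Q$, so it is the field $K$, and
$[K:\Q]\le\dim\Lambda\le N$.

For $k=1$ the permanent in Proposition~\ref{prop-permanent} equals
$(d-2)!\,Q(\xi^\sigma,\overline{\xi^\sigma})$. Its positivity
is~\eqref{eq-admissible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-generic}]
The ``if'' part is clear: cut $r_1x_1\times\dots\times r_dx_d$ into copies of
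$B/n$, where $n$ is a common denominator of the $r_i$.

Conversely, take a tiling of $R=y_1\times\dots\times y_d$. We may assume
$x_d=y_1=1$. By Lemma~\ref{l-sizes}, $\Lambda$ lies in
$K=\Q(x_1,\dots,x_{d-1})$, which is a field of rational functions. Put
$k:=\dim\Lambda$.

\emph{Step 1: $k=1$.} Order $\mathbb Z^{d-1}$ lexicographically. For a nonzero
$F\in K$ let $v(F)$ be the leading exponent of the numerator minus that of the
denominator. Then $v(FG)=v(F)+v(G)$. On the nonzero elements of a
finite-dimensional $\Q$-subspace, $v$ takes exactly as many values as the
dimension: clear denominators and apply Gaussian elimination.

Let $a_1<\dots<a_k$ and $b_1<\dots<b_d$ be the values of $v$ on $\Lambda$ and on
$W$. The $b_i$ are the origin and the standard basis vectors. All sums $a_l+b_i$
are values of $v$ on $\Lambda W$. By Theorem~\ref{th-dimension} there are at most
$k+d-1$ distinct sums.

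Suppose $k\ge2$. For each $i<d$ consider the chain
$$a_1+b_1<\dots<a_1+b_i<\ \ast\ <a_2+b_{i+1}<\dots<a_2+b_d<a_3+b_d<\dots<a_k+b_d,$$
where $\ast$ is either $a_1+b_{i+1}$ or $a_2+b_i$. For either choice the chain has
$k+d-1$ terms, so the two choices coincide. Hence $b_{i+1}-b_i=a_2-a_1$ for all
$i$, and the points $b_i$ are collinear. This is false for $d\ge3$. Thus $k=1$,
that is, each $\lambda_j$ is a rational multiple of $\lambda:=\lambda_1$.

\emph{Step 2: all tiles have the same orientation.} Each $y_i$ is a sum of sides of
tiles, so $y_i=\sum_lc_{il}\,\lambda x_l$ with $c_{il}\in\Q$. The numbers
$\lambda x_l$ are linearly independent over $\Q$. Compare the coefficients of
$\lambda x_{l_1}\otimes\dots\otimes\lambda x_{l_d}$ in~\eqref{eq-tensor}. The
product $c_{1l_1}\cdots c_{dl_d}$ is nonzero exactly when some tile is homothetic
to $x_{l_1}\times\dots\times x_{l_d}$ with $(l_1,\dots,l_d)$ a permutation.

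Hence the $d$ nonempty sets $\{l:c_{il}\ne0\}\subset\{1,\dots,d\}$ are pairwise
disjoint, so each has one element. Therefore only one permutation occurs among the
tiles, and $R$ has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-cut}]
The proof of Theorem~\ref{th-necessary} used only~\eqref{eq-tensor}. This gives the
``only if'' part.

Let $B$ be admissible, with all $x_i\in K$. In the algebra $K\otimes K\otimes K$
consider the symmetric element
$$P:=\sum_\pi x_{\pi(1)}\otimes x_{\pi(2)}\otimes x_{\pi(3)}.$$
For an embedding $\sigma$ put
$s_\sigma:=\xi^\sigma_1+\xi^\sigma_2+\xi^\sigma_3$ and
$z^\sigma:=\xi^\sigma/s_\sigma\in\C^3$. By admissibility $s_\sigma\neq0$ and
$\|z^\sigma\|<1$. The point $z^\sigma$ determines all the numbers
$\sigma(x_i/x_j)$, so the points $z^\sigma$ are distinct. With the standard
Hermitian product we have
\begin{equation}\label{eq-kernel}
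(\sigma\otimes\bar\tau\otimes\id)(P)
=x_1x_2x_3\,Q(\xi^\sigma,\overline{\xi^\tau})
=x_1x_2x_3\,s_\sigma\bar s_\tau\,\big(1-\langle z^\sigma,z^\tau\rangle\big)\ne0 .
\end{equation}

\emph{Step 1: $P$ is invertible.} The algebra $K\otimes K\otimes K$ is a product of
number fields. Its homomorphisms to $\C$ are the products of three embeddings.
Composing with an automorphism of $\overline\Q$, we can make the third embedding
the identity. So by~\eqref{eq-kernel} none of these homomorphisms vanishes at $P$.
Put $S:=P^{-1}$. This tensor is symmetric.

\emph{Step 2: $S$ is a nonnegative real combination of the tensors
$\lambda^{\otimes3}$ with $\lambda\in K$, $\lambda>0$.} Put $K_\R:=K\otimes\R$, and
let $\ell\colon K_\R\to\R$ extend the inclusion $K\subset\R$. The linear
functionals on symmetric tensors in $K_\R^{\otimes3}$ correspond to the cubic forms
$F$ on $K_\R$, through $\langle F,\lambda^{\otimes3}\rangle=F(\lambda)$.

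If the claim fails, a separating hyperplane gives a form $F\ne0$ such that
$\langle F,S\rangle\le0$ and $F(\lambda)\ge0$ for all positive $\lambda\in K$. By
density $F\ge0$ on the half-space $\ell\ge0$. Being odd, $F$ vanishes on the
hyperplane $\ell=0$. Hence $F=\ell G$ for a quadratic form $G$ that is nonnegative
on a half-space, and so everywhere. Write $G=\sum_mh_m^2$ with nonzero real linear
forms $h_m$. Then
$\langle F,S\rangle=\sum_m(h_m\otimes h_m\otimes\ell)(S)$.

A nonzero real linear form can be written as
$h=\sum_\sigma c_\sigma\sigma=\sum_\tau\bar c_\tau\bar\tau$ with complex
coefficients, not all zero. By~\eqref{eq-kernel} and the geometric series,
$$x_1x_2x_3\,(h\otimes h\otimes\ell)(S)
=\sum_{\sigma,\tau}\frac{c_\sigma\bar c_\tau}
{s_\sigma\bar s_\tau\,(1-\langle z^\sigma,z^\tau\rangle)}
=\sum_{n\ge0}\Big\|\sum_\sigma\frac{c_\sigma}{s_\sigma}\,
(z^\sigma)^{\otimes n}\Big\|^2 .$$
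(This is the usual proof that the Drury--Arveson kernel \cite{Arveson} is positive.)
If the last sum were zero, then $\sum_\sigma(c_\sigma/s_\sigma)\,p(z^\sigma)=0$ for
every polynomial $p$. This is impossible because the points $z^\sigma$ are
distinct. Hence $\langle F,S\rangle>0$, a contradiction.

\emph{Step 3.} By Carath\'eodory's theorem, $S=\sum_jw_j\lambda_j^{\otimes3}$ with
$w_j>0$ and linearly independent tensors $\lambda_j^{\otimes3}$. All these tensors
are rational, so the $w_j$ are rational. Since
$\frac mn\lambda^{\otimes3}=mn^2(\lambda/n)^{\otimes3}$, we may assume all $w_j=1$,
allowing repetitions. Then
$$1\otimes1\otimes1=SP=\sum_j\sum_\pi
\big[\lambda_jx_{\pi(1)}\times\lambda_jx_{\pi(2)}\times\lambda_jx_{\pi(3)}\big],$$
and Lemma~\ref{l-cutting} completes the proof.
\end{proof}

\subsection{Summit}

Throughout this subsection $K$ is the quadratic field of
Theorem~\ref{th-quadratic}, and $B=x\times y\times z$. The \emph{slope} of a
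nonzero $a\in K$ is $a'/a$. Let $\Sl$ be the set of all slopes.

The map $a\mapsto(a,a')$ identifies $K\otimes\R$ with $\R^2$. Thus $\Sl$ is the set
of rational points of the projective line $\R\cup\{\infty\}$, for the rational
structure given by $K$. We use the following properties.
\begin{itemize}
\item[(S1)] $\Sl$ is a multiplicative group, contains $-1$, and is dense in $\R$.
Each slope is the slope of a positive element. Two elements have the same slope if
and only if their ratio is rational.
\item[(S2)] Let $a_1,a_2>0$ have distinct slopes. A positive $a\in K$ has slope
strictly between them if and only if $a=r_1a_1+r_2a_2$ with positive rationals
$r_1,r_2$. Indeed, $a_1,a_2$ is a basis of $K$, and the slope of $a$ is the affine
combination of the two slopes with the weights $r_ia_i/a$.
\item[(S3)] A $\Q$-linear automorphism of $K$ acts on slopes by a real M\"obius
transformation. A M\"obius transformation sending three distinct slopes to slopes
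arises in this way, and so preserves $\Sl$.
\end{itemize}

\begin{definition}
A triple $(p,q,r)\in\Sl^3$ is \emph{good} if $B$ tiles a box whose sides lie in $K$
and have slopes $p,q,r$. A pair $(p,q)$ is \emph{good} if $(p,q,1)$ is good. A
rectangle with sides in $K$ is \emph{good} if its pair of slopes is good.
\end{definition}

If a triple is good, then $B$ tiles \emph{every} box with these slopes, because a
box tiles each of its rational stretchings. Good triples remain good after
permutations and after multiplication by a common factor from $\Sl$. A rectangle
tiled by good rectangles is good: give the tiling thickness $1$. Our aim is to show
that $(1,1,1)$ is good.

\begin{lemma}[Stacking]\label{l-stack}
If $(p,q_1)$ and $(p,q_2)$ are good and $q\in\Sl$ lies between $q_1$ and $q_2$,
then $(p,q)$ is good.
\end{lemma}

\begin{proof}
By (S2), a rectangle with slopes $(p,q)$ is a stack of two good rectangles.
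\end{proof}

\begin{lemma}[Nested pinwheels]\label{l-pinwheel}
Let $(\alpha,\beta)$ and $(\gamma,\delta)$ be good pairs with $\alpha\ne\beta$. Let
$I$ be the closed segment with endpoints $\alpha,\beta$. Suppose that $\gamma$ and
$\delta$ lie in the same component of $\R\setminus I$. Let $M$ be the M\"obius
transformation with
$$M(\alpha)=\beta,\qquad M(\beta)=\alpha,\qquad M(\gamma)=\delta .$$
Then $M(I)=I$, and the pair $(p,M(p))$ is good for each $p\in I\cap\Sl$.
\end{lemma}

\begin{proof}
Let $p_1$ be the endpoint of $I$ nearer to $\gamma$ and $\delta$, and let $p_2$ be
the other one. By (S2) there are positive elements of $K$
\begin{align*}
&e_0,e_1,e_2 \text{ with slopes } \gamma,p_1,p_2, &&\text{such that } e_1=e_0+e_2;\\
&f_0,f_1,f_2 \text{ with slopes } \delta,p_2,p_1, &&\text{such that } f_2=f_0+f_1.
\end{align*}
The three rectangles $e_i\times f_i$ are good. The linear map with
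$e_1\mapsto f_1$ and $e_2\mapsto f_2$ sends $e_0$ to $-f_0$, so it induces $M$. It
takes the cone spanned by $e_1,e_2$ to the cone spanned by $f_1,f_2$, so $M(I)=I$.

By (S2) it remains to show that the rectangle
$$R(m,n):=(me_1+ne_2)\times(mf_1+nf_2)$$
is good for all coprime integers $m,n\ge0$. This holds for $R(1,0)$ and $R(0,1)$.

For $0<X_1<X_2<X$ and $0<Y_1<Y_2<Y$, the pinwheel of Figure~\ref{fig-pinwheel}
dissects the rectangle $X\times Y$ into the five pieces in the first column below.
The other two columns are dissections of $R(m+n,n)$ for $n\ge1$ and of $R(m,m+n)$
for $m\ge1$.
\begin{center}
\begin{tabular}{llll}
\toprule
& $X\times Y$ & $R(m+n,n)$ & $R(m,m+n)$\\
\midrule
bottom & $X_2\times Y_1$ & $(m+n)e_1\times nf_1$ & $me_1\times mf_1$\\
right & $(X-X_2)\times Y_2$ & $ne_2\times nf_2$ & $(m+n)e_2\times mf_2$\\
top & $(X-X_1)\times(Y-Y_2)$ & $ne_1\times(m+n)f_1$ & $R(m,n)$\\
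left & $X_1\times(Y-Y_1)$ & $R(m,n)$ & $me_2\times(m+n)f_2$\\
center & $(X_2-X_1)\times(Y_2-Y_1)$ & $ne_0\times nf_0$ & $me_0\times mf_0$\\
\bottomrule
\end{tabular}
\end{center}
Each piece other than $R(m,n)$ is a rational stretching of some $e_i\times f_i$. So
if $R(m,n)$ is good, then so are $R(m+n,n)$ and $R(m,m+n)$. The Euclidean algorithm
completes the proof.
\end{proof}

One good triple already supplies the two pairs needed in this lemma.

\begin{lemma}\label{l-hyperbola}
Let $(\xi,\eta,\zeta)$ be good. Then the pairs
$(\alpha,\beta):=(\xi/\zeta,\eta/\zeta)$ and
$(\gamma,\delta):=(\eta/\xi,\zeta/\xi)$ are good. If they satisfy the hypotheses of
Lemma~\ref{l-pinwheel}, then the graph $q=M(p)$ is given by
\begin{equation}\label{eq-hyperbola}
\xi\zeta E_1\,pq-\eta(\xi^2+\xi\zeta+\zeta^2)(p+q)+\eta E_2=0,
\end{equation}
where $E_1:=\xi+\eta+\zeta$ and $E_2:=\xi\eta+\eta\zeta+\zeta\xi$. In particular,
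$M$ is an involution and $M(0)=E_2/(\xi^2+\xi\zeta+\zeta^2)$.
\end{lemma}

\begin{proof}
The pairs are obtained by dividing the triple by $\zeta$ and by $\xi$. The point
$(\alpha,\beta)$ satisfies~\eqref{eq-hyperbola} because
$$\xi^2E_1-(\xi^2+\xi\zeta+\zeta^2)(\xi+\eta)+\zeta E_2=0 .$$
Equation~\eqref{eq-hyperbola} is invariant under $p\leftrightarrow q$ and under
$\xi\leftrightarrow\zeta$. So it also holds at $(\beta,\alpha)$ and
$(\gamma,\delta)$.

The coefficient of $p+q$ is nonzero. Hence the equation defines either the graph of
a M\"obius transformation or the union of a vertical and a horizontal line. Such a
union cannot contain three points with distinct abscissas and distinct ordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-quadratic}]
Let $(\xi,\eta,\zeta)$ be the slopes of $x,y,z$. The left side
of~\eqref{eq-quadratic} equals $xyz\,E_2$. If the sides are commensurable, then
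$E_2=3\xi^2>0$ and $B$ tiles a cube. Otherwise $K$ is the ratio field, and
Theorem~\ref{th-necessary} shows that $E_2>0$ is necessary.

Now assume $E_2>0$. The triple $(\xi,\eta,\zeta)$ is good. We treat three cases,
reducing each of the last two to earlier ones.

\smallskip
\emph{Case 1: two slopes are equal.} After rescaling, the good triple is
$(\tau,1,1)$ with $2\tau+1>0$. We may assume $\tau\ne1$. The number $1/\tau$ lies
outside the segment $I$ with endpoints $\tau$ and $1$. This is clear for $\tau>0$,
and for $-\frac12<\tau<0$ we have $1/\tau<-2$. So Lemmas~\ref{l-pinwheel}
and~\ref{l-hyperbola} apply. For $q=p$ equation~\eqref{eq-hyperbola} becomes
$$(\tau p-1)\big((\tau+2)p-(2\tau+1)\big)=0 .$$
Thus $M$ fixes the point
$$m:=\frac{2\tau+1}{\tau+2}=1+\frac{\tau-1}{\tau+2}\in I .$$
If $\tau$ is the slope of $t$, then $m$ is the slope of $2t+t'$. Hence $(m,m,1)$ is
good, and so is $(1,1/m,1)$. Since
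$$\frac1m-1=\frac{1-\tau}{2\tau+1}\qquad\text{and}\qquad 2\tau+1>0,$$
the numbers $\tau$ and $1/m$ lie on opposite sides of $1$. Lemma~\ref{l-stack},
applied to $(1,\tau)$ and $(1,1/m)$, shows that $(1,1,1)$ is good.

\smallskip
\emph{Case 2: $0<\xi<\eta<\zeta$.} In the notation of Lemma~\ref{l-hyperbola},
$$0<\alpha<\beta<1<\gamma<\delta=1/\alpha .$$
Apply Lemma~\ref{l-pinwheel} twice, the second time with the two pairs
interchanged. Since $M$ is an involution, we get the same $M$ both times. So
$(p,M(p))$ is good for each $p\in\Sl$ in $[\alpha,\beta]\cup[\gamma,\delta]$.

Take $p\in\Sl$ slightly greater than $\alpha$. Then $p\in[\alpha,\beta]$ and
$1/p\in[\gamma,\delta]$. Multiply the good triple $(1/p,M(1/p),1)$ by $p$. We see
that both pairs
$$(p,\,M(p))\qquad\text{and}\qquad(p,\,pM(1/p))$$
are good. The rational functions $M(p)$ and $pM(1/p)$ both equal $\beta$ at
$p=\alpha$. They are different: at $p=0$ the first is nonzero, while the second
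vanishes because $\xi\zeta E_1\ne0$ makes $M(\infty)$ finite. So we can choose $p$
at which their values differ. By Lemma~\ref{l-stack}, the triple $(p,q,1)$ is good
for all slopes $q$ in a nonempty open interval close to $\beta$.

Divide these triples by $p$. We obtain a slope $g:=1/p$ close to $\delta$ and a
nonempty open interval $J$ close to $\gamma$ with the following properties:
$$g>\beta,\qquad J\subset(\beta,\infty),\qquad
(g,w)\text{ is good for each }w\in J\cap\Sl .$$

For $m\in(\alpha,\beta)$ let $M_m$ be the M\"obius transformation that interchanges
$\alpha,\beta$ and fixes $m$. It depends continuously on $m$. Take
$w_0\in J\cap\Sl$. By Lemma~\ref{l-pinwheel}, the transformation interchanging
$\alpha,\beta$ and sending $g$ to $w_0$ preserves $[\alpha,\beta]$. Hence it has a
fixed point $m_0\in(\alpha,\beta)$, and it equals $M_{m_0}$.

Choose $m\in\Sl$ so close to $m_0$ that $w:=M_m(g)$ lies in $J$. By (S3) we have
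$w\in\Sl$, so $(g,w)$ is good. Apply Lemma~\ref{l-pinwheel} to the pairs
$(\alpha,\beta)$ and $(g,w)$. Its transformation is $M_m$, so $(m,m,1)$ is good.
As $m>0$, Case~1 applies to the triple $(1/m,1,1)$.

\smallskip
\emph{Case 3: all the rest.} Permutations and multiplication by $-1$ preserve
$E_2$. So we may assume $\xi<0<\eta<\zeta$. The inequality $E_2>0$ gives
$|\xi|<\eta\zeta/(\eta+\zeta)<\eta$. Hence
$$\delta<\gamma<-1<\alpha<0<\beta,$$
and Lemmas~\ref{l-pinwheel} and~\ref{l-hyperbola} apply. We have
$0\in(\alpha,\beta)$ and $M(0)>0$, because $E_2>0$. For a small positive slope $p$,
the triple $(p,M(p),1)$ is therefore good and has positive entries. It falls under
Case~1 or Case~2.
\end{proof}

\subsection{Proofs of examples}

\begin{proof}[Proof of Corollary~\ref{cor-square}]
For $\xi^\sigma=(1,1,\sigma(t)/t)$, inequality~\eqref{eq-admissible} reads
$2+4\operatorname{Re}\sigma(t)/t>0$. For $t=a+b\sqrt D$, the left side
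of~\eqref{eq-quadratic} is $t+2t'=3a-b\sqrt D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-three}]
For the first two boxes the left side of~\eqref{eq-quadratic} equals
$7-4\sqrt2>0$ and $4-3\sqrt2<0$ respectively. For the third box a nonreal embedding
gives $\xi^\sigma=(1,\omega,\omega^2)$ with $\omega^2+\omega+1=0$, which
violates~\eqref{eq-admissible}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-finite}]
Consider the tuples $(x_2,\dots,x_d)$ such that
$1\times x_2\times\dots\times x_d$ tiles the unit cube with $N$ tiles. By the
Tarski--Seidenberg theorem they form a semialgebraic set. By
Theorem~\ref{th-necessary} this set is countable, so it is finite.
\end{proof}

\section{Open problems}\label{sec-open}

\begin{itemize}
\item Does every admissible $3$-dimensional box tile a cube? Does any box with
$[K:\Q]\ge3$ do so? The boxes $1\times1\times t$ with cubic $t$ are the first case
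to consider.
\item Find a criterion for quadratic irrationalities in dimension $4$.
\item Describe the boxes tiled by $1\times t\times t^2$ for transcendental $t$.
\item Bound the number of tiles in Theorem~\ref{th-quadratic} in terms of the
heights of the sides.
\end{itemize}

\end{document}
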